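# Absolute Measurement of the Two Photon Decay Width of the Higgs Boson without a Model of the Luminosity Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is derived for measuring $\Gamma(\mathrm H\to\gamma\gamma)\times\mathrm{BR}(\mathrm H\to\mathrm b\bar{\mathrm b})$ at a photon collider when the size, shape and polarisation of the luminosity spectrum are unknown. The beam energy is varied with a distribution matched to the detector response for muon pairs, so that the spectrum cancels in a ratio. For the published ten-year yields of the X-ray Compton collider XCC and an analytic benchmark spectrum, the statistical error including the normalisation is 0.24% to 0.38%, depending on the background rejection. No running plan or spectrum-independent analysis of these event samples can go below about 0.21%.

## Introduction

The two photon width of the Higgs boson is sensitive to every charged particle that couples to it. A photon collider gives access to the product

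$$G=\Gamma(\mathrm H\to\gamma\gamma)\times\mathrm{BR}(\mathrm H\to\mathrm b\bar{\mathrm b}).$$

The event count, however, determines only $G$ times the $J_z=0$ differential luminosity at the Higgs mass $M$. At the per mille level the second factor becomes a problem. The resonance samples the spectrum over a few MeV, while a calibration process sees it through the detector resolution and final state radiation. For the narrow spectrum considered below, the resolution alone lowers the apparent peak by 9%. At fixed beam energy this has to be corrected with a model of the spectrum.

This paper removes the need for such a model, calculates the resulting error on $G$, and derives a lower limit on that error. The calculation is analytic, with a few one-dimensional integrals evaluated from Table 1. No simulation is performed.

Rosca and Mönig [1] found a counting error of 1.8% for $M=120$ GeV and 80 fb$^{-1}$ at TESLA, later revised to 2.1% [2]. Other studies with optical lasers agree [3], and about 2% is still the figure quoted for $G$ [4]. The best counting error I know of is that of Qureshi, Barklow and Schwartzman [5] for the XCC [6]. Their yields, which I use as input, place it between 0.17% and 0.29%. A counting error does not contain the normalisation.

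For the normalisation, Telnov proposed to reverse the helicity of one beam for part of the time and count lepton pairs [7]. Pak et al. [8] estimated a statistical accuracy of 0.07% for lepton pairs in the broad TESLA peak. Without reversal, $\ell^+\ell^-\gamma$ events give 0.7% in two years, using a $\pm2$ GeV window over which the spectrum is nearly flat [9]. The XCC spectrum instead has a leading edge only 0.3 GeV wide [6].

I adopt the helicity reversal and borrow two further ideas. One is the area method for narrow resonances [10]. The other is to estimate an average that the data resolve rather than a point value [11]. Energy scans at a photon collider have been proposed for the Higgs mass and total width [6, 12]. To my knowledge, the matched scan and the limit on its accuracy are new.

## Description of the signal and calibration processes

Let $E$ be the electron beam energy and $W$ the $\gamma\gamma$ mass, and define

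$$u=2E-W,\qquad t=2E-M .$$

The variable $t$ labels the machine setting, and the resonance lies at $u=t$. In the *signal mode*, let $f(u)$ and $\bar f(u)$ be the $J_z=0$ and $|J_z|=2$ parts of $d\mathcal L/dW$, normalised to the full running time. In the *calibration mode*, the electron and laser helicities of one beam are both reversed. Three assumptions are made.

1. The reversal exchanges $f$ and $\bar f$, as parity requires for otherwise unchanged beams [7, 8]. The fraction $p$ of the exposure taken in the calibration mode is known.
2. As functions of $u$, the spectra do not depend on $t$ within the scan, whose rms width will be 0.35% in energy.
3. The signal efficiency $\epsilon$, the backgrounds and the response to muon pairs are known.

The functions $f$ and $\bar f$ are otherwise arbitrary.

**Signal.** For a narrow resonance, the full running time at setting $t$ gives $Af(t)$ selected events, where

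$$A=\epsilon KG,\qquad K=8\pi^2(\hbar c)^2/M^2 .$$

Let the settings in the signal mode have probability density $w(t)$, and let $B$ be the background for the full running time. The number $N$ of Higgs candidates then has the mean

$$\mathrm E[N]=(1-p)\big(A\langle f\rangle+B\big),\qquad \langle f\rangle=\int w(t)f(t)\,dt . \tag{1}$$

**Calibration.** Muon pairs are produced by the $|J_z|=2$ state. The $J_z=0$ contribution is suppressed by $m_\mu^2/W^2$ unless a hard photon is emitted [8, 9], and events with hard photons will receive zero weight. For $|\cos\theta^*|<c$ the Born cross section is [8]

$$\sigma=\frac{4\pi\alpha^2}{W^2}\left[2\ln\frac{1+c}{1-c}-2c\right]. \tag{2}$$

The calibration mode is run at one setting $t_0$, and $u'=2E-M_{\mu\mu}$ is recorded for each pair. Let $\Sigma(u'|u)\,du'$ be the cross section for a $|J_z|=2$ collision at $u$ to give an accepted pair in $du'$. The observed pairs have the mean density $p\,m(u')$, with

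$$m(u')=\int\Sigma(u'|u)f(u)\,du . \tag{3}$$

Equations (1) and (3) contain the same function $f$, and neither contains $\bar f$. The degree of polarisation is therefore not needed.

**Numerical input.** Ref. [5] has $1.1\times10^6$ Higgs bosons of mass 125 GeV in ten years, for 500 fb$^{-1}$ above $W=100$ GeV. With $\Gamma(\mathrm H\to\gamma\gamma)=9.3$ keV this corresponds to a peak value $f_{\max}=60$ fb$^{-1}$/GeV. After the $\mathrm b\bar{\mathrm b}$ preselection, Table 2 of that paper gives

$$S=Af_{\max}=353\,392,\qquad B=677\,256 .$$

The counting error $\delta_0=\sqrt{S+B}/S$ is 0.287% at this stage. It would be 0.168% if the background, which comes mostly from Z decays, were removed without loss. The final selection of [5] maximises $S/\sqrt{S+B}$ within this sample, so these two cases bracket it. I give results for both.

**Benchmark spectrum.** A shape is needed to forecast the error, although the measurement does not rely on it. The Compton spectrum is [13]

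$$\frac{d\sigma_C}{dy}\propto\frac1{1-y}+1-y-4r(1-r)+\Pi\,rx(1-2r)(2-y),\qquad r=\frac{y}{x(1-y)} .$$

Here $yE$ is the photon energy, $x=4E\omega_0/m_e^2$, and $\omega_0$ is the laser photon energy. The product of the electron and laser polarisations is $\Pi$. The XCC has $x=1000$ and $\Pi=0.9$.

Write $yE=E-vd$, with $d=m_e^2/4\omega_0=63$ MeV. For $1\le v\ll x$ the spectrum is proportional to

$$(1+\Pi)\,h(v)+(1-\Pi)\,g(v),\qquad h=\frac{v-1}{v^2},\quad g=\frac1{v^2},$$

and the two terms have opposite photon helicities. In the same approximation $u=(v_1+v_2)d$. Dropping the $g*g$ term, whose relative coefficient is $1/361$, gives $f(u)=f_0Q(u/d)$ with

$$Q(n)=(h*h)(n)=\frac{2(n^2-2n+2)}{n^3}\ln(n-1)-\frac{2(n-2)}{n^2},\qquad n\ge2 . \tag{4}$$

The maximum is $Q=0.20$, near $n=11$, so $f_0=300$ fb$^{-1}$/GeV. Since $h\le1/4$ and $\int g=1$,

$$\bar f=\tfrac{2}{19}f_0\,(h*g)\le7.9\ \text{fb}^{-1}/\text{GeV}. \tag{5}$$

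The beam energy spread of 0.1% [6] folds both spectra with a Gaussian of width $\sqrt2\,d$. This lowers the peak of $f$ by less than 1%.

The benchmark omits non-linear and multiple scattering. As a rough check, integrating both photons over $y>0.64$ gives $f_0d\,(\ln360-1)^2\approx450$ fb$^{-1}$, close to the 500 fb$^{-1}$ of [5].

## Event selection and weighting

Higgs candidates are selected as in [5]. Muon pairs are required to have $|\cos\theta^*|<0.94$ in their rest frame, which gives $\sigma=84.6$ pb. The relevant collisions have rapidities below about 0.02. Both muons thus lie inside the acceptance $|\cos\theta|<0.95$ of [5], and I neglect the rapidity dependence of $\epsilon$ and $\Sigma$.

**Cancellation of the spectrum.** Give each muon pair a weight $\phi(u')$, and define

$$Y=\sum_i\phi(u_i'),\qquad k(u)=\int\phi(u')\,\Sigma(u'|u)\,du',\qquad k_0=\int k(u)\,du .$$

Suppose that $k\ge0$ and $0<k_0<\infty$. The central step is to run the signal mode with the distribution of settings

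$$w(t)=k(t)/k_0 . \tag{6}$$

By (3), $\mathrm E[Y]=p\int kf=p\,k_0\langle f\rangle$. This is the same average that appears in (1), so it cancels in

$$\hat G=\frac{p\,k_0}{(1-p)\,\epsilon K}\;\frac{N-(1-p)B}{Y}. \tag{7}$$

Replacing $N$ and $Y$ by their means gives exactly $G$, for every $f$ and $\bar f$. The usual bias of a ratio, $\mathrm{Var}\,Y/\mathrm E[Y]^2$, is of order $10^{-6}$ here. In effect, the scan makes the Higgs boson see the spectrum with the same resolution as the muon pairs do.

**Choice of the weight.** A plain mass window would give $k$ a radiative tail, and the scan would have to follow it. The tail can be removed in closed form.

Write $u'=u+z+e$. The measurement error $e$ has zero mean and rms $s$, and need not be Gaussian. The radiative loss $z$ has, for $z\ll M$, the cumulative distribution [14]

$$P(z)=C\left(\frac{2z}{M}\right)^{\beta},\qquad \beta=\frac{2\alpha}{\pi}\left(\ln\frac{M^2}{m_\mu^2}-1\right)=0.0611 .$$

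The constant $C$ differs from one by a few per cent. For an interval $[u_1,u_2]$ of length $\Delta$, take

$$\phi(u')=\frac{(M/2)^\beta}{C\,\Gamma(1+\beta)\Gamma(1-\beta)}\Big[(u_2-u')_+^{-\beta}-(u_1-u')_+^{-\beta}\Big]. \tag{8}$$

Here $\Gamma$ is Euler's function, and each power is set to zero for a negative argument. For every $q>0$,

$$\int_0^q(q-z)^{-\beta}\,\beta z^{\beta-1}dz=\Gamma(1+\beta)\Gamma(1-\beta).$$

Hence $\int\phi(u+z)\,dP(z)$ equals one inside the interval and zero outside. Averaging over $e$ gives

$$k(u)=\sigma\;\mathrm{Prob}(u_1<u+e<u_2). \tag{9}$$

This is non-negative, as (6) requires. The radiation is thus inverted by the weight, while the resolution is reproduced by the scan. Since $\phi$ vanishes for $u'>u_2$, only soft photons contribute.

In the error estimates I set $C=1$ and ignore the 1% variation of $\sigma$ over the scan, so that $k_0=\sigma\Delta$. An experiment would keep these effects, and the corrections of order $\beta\Delta/M$, in $\Sigma$.

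**Variance of the weighted sum.** For Poisson statistics, $\mathrm{Var}\,Y=p\int\phi^2m$. The spectrum satisfies $f\le f_{\max}$ and vanishes for $u<0$, apart from a negligible tail due to the energy spread. For $u'\le u_2$ it follows that

$$m(u')\le\sigma f_{\max}\,\mathrm E\big[P(u_2-e)\big]\le\sigma f_{\max}P(u_2). \tag{10}$$

The last step is Jensen's inequality for the concave function $P$. It uses $e<u_2$, and $u_2$ will be seven standard deviations.

The Fourier transform of the bracket in (8) has the squared modulus $2\Gamma(1-\beta)^2|\nu|^{2\beta-2}(1-\cos\nu\Delta)$. Parseval's identity and the integral

$$\int_0^\infty(1-\cos\nu)\,\nu^{2\beta-2}d\nu=\frac{\pi}{2\Gamma(2-2\beta)\cos\pi\beta}$$

then give

$$\int\phi^2du'=\frac{j\,\Delta}{P(\Delta)^2},\qquad j=\frac1{\Gamma(1+\beta)^2\,\Gamma(2-2\beta)\cos\pi\beta}=1.139 . \tag{11}$$

Let $\rho=\langle f\rangle/f_{\max}$ be the fraction of the peak Higgs rate that the scan retains. Combining (10) and (11),

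$$\frac{\mathrm{Var}\,Y}{\mathrm E[Y]^2}\le\frac{\delta_\mu^2}{p\,\rho^2},\qquad \delta_\mu^2=\frac{j\,P(u_2)}{P(\Delta)^2\,\sigma\Delta f_{\max}} . \tag{12}$$

**Working point.** I assume a Gaussian mass resolution $s=4d=0.25$ GeV and choose $u_1=8d$, $u_2=28d$. Then $\Delta=1.26$ GeV, $P(\Delta)=0.788$, $P(u_2)=0.804$ and $\sigma\Delta f_{\max}=6.40\times10^6$. This gives

$$\delta_\mu=0.048\% .$$

The resolution and the beam spread combine to a width $\sqrt{18}\,d$. With $\Phi$ the normal distribution function, the benchmark gives

$$\frac{\langle f\rangle}{f_0}=\frac1{20}\int Q(n)T(n)\,dn,\qquad T(n)=\Phi\!\left(\frac{28-n}{\sqrt{18}}\right)-\Phi\!\left(\frac{8-n}{\sqrt{18}}\right). \tag{13}$$

The trapezoidal rule applied to Table 1 yields 0.1745, so that

$$\rho=0.87 .$$

Folding $Q$ with the same Gaussian at $n=11$ gives 0.182 in place of 0.20. This is the 9% effect quoted in the Introduction.

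## Discussion of the systematic effects

Equation (7) removes the dependence on the spectrum, but not on assumptions 1–3. The conditions below keep each remaining effect under 0.05%. They are requirements on an experiment, and I do not show that they can all be met.

**Mass scale.** A common offset of the beam energy shifts $t$ and $u'$ equally and cancels. An error $\delta M$ of the Higgs mass on the tracker's scale displaces $w$ relative to $k$. Moving the interval in (13) by $-2d$, $0$ and $+2d$ gives 0.1731, 0.1745 and 0.1730. The working point is therefore stationary, and the bias is about $0.85\%\times(\delta M/126\ \text{MeV})^2$. The requirement is $\delta M<30$ MeV.

**Resolution.** For Gaussian smearing, $\partial\langle f\rangle/\partial s$ equals $s$ times the second derivative with respect to this displacement. The same three numbers give a bias of $0.07\,\delta s/s$, so $s$ must be known to 0.7%. For uncorrelated track errors, the transverse momentum imbalance of the calibration pairs measures the required variance.

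**Deformation during the scan.** The scale $d$ does not depend on $E$ at fixed laser frequency, so (4) satisfies assumption 2. More generally, write to first order

$$f(u;t)=f(u;t_0)\big[1+\kappa(u)(t-t_0)/M\big],$$

and choose $t_0$ as the mean of $t$ under the density $wf/\langle f\rangle$. The relative bias of (7) is then $\mathrm{Cov}(\kappa,t)/M$, so a uniform change of luminosity with energy cancels. The rms of $t$ is about 0.44 GeV. By the Cauchy–Schwarz inequality, the bias is at most about 0.35% times the standard deviation of $\kappa$. The latter must stay below 0.14.

**Rates.** The exposure ratio, the efficiencies and the muon pair cross section enter (7) directly and are each needed to 0.05%. One-loop corrections to the cross section are known [15], and higher orders would have to be controlled. The exposure ratio requires stable beams under a reversal of the X-ray helicity. The background to the Higgs sample must be known to about 150 events, which favours strong background rejection. Muon pairs from residual $\mathrm e^+\mathrm e^-$ and $\mathrm e\gamma$ collisions must be subtracted.

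**Line shape.** A finite Higgs width folds $w$ in (1) with the Breit–Wigner function. Folding $\phi$ with the same function restores the matching. Interference with the continuum, which amounts to 0.1–0.2% of the peak height [16], has to be applied as a calculated correction.

## Results

**Attainable error.** The quantities $N$ and $Y$ are independent. From (1), (7) and (12), the relative error $\delta=\Delta G/G$ obeys

$$\delta^2\le\frac1{\rho^2}\left[\frac{\delta_H^2}{1-p}+\frac{\delta_\mu^2}{p}\right],\qquad \delta_H=\frac{\sqrt{\rho S+B}}{S}\le\delta_0 .$$

Here $B$ is taken to be unchanged by the scan. The bracket is smallest at $p=\delta_\mu/(\delta_H+\delta_\mu)$, where

$$\boxed{\;\frac{\Delta G}{G}\le\frac{\delta_H+\delta_\mu}{\rho}\le\frac{\delta_0+0.048\%}{\rho}\;} \tag{14}$$

This holds for any Higgs selection. With $\rho=0.87$ the first bound gives:

- **0.38%** for the preselection alone, with $p=0.15$;
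- **0.24%** for complete background rejection, with $p=0.23$.

If the true spectrum is narrower than the benchmark, $\rho$ falls and the error grows as shown in Table 2, but no bias appears.

**Lower limit.** Consider any division of the running time among energies and helicity modes, and any analysis of the preselected Higgs candidates and the muon pairs. Require only that the estimate of $G$ be unbiased whatever the spectrum. If a number $\lambda>0$ satisfies

$$\sigma\int\big(\sqrt f-\sqrt\lambda\big)_+^2\,du+A\max\bar f\le A\lambda, \tag{15}$$

then

$$\frac{\Delta G}{G}\ge\frac1{\sqrt{A\lambda}} . \tag{16}$$

The proof uses Stein's device of a least favourable family [17]. Keep $\bar f$ fixed and set

$$G_\theta=G\exp\theta,\qquad f_\theta=f\exp(-\theta\chi),\qquad \chi=\big(1-\sqrt{\lambda/f}\,\big)_+ .$$

Smearing, event losses and known backgrounds cannot increase the Fisher information on $\theta$. It is therefore enough to treat an ideal detector without background. A Poisson count with mean $\mu$ carries the information $\mu(\partial_\theta\ln\mu)^2$.

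In the signal mode the muon rate is independent of $\theta$. At $\theta=0$ the information per unit running time is

$$Af(t)\big(1-\chi(t)\big)^2=A\min\big(f(t),\lambda\big)\le A\lambda .$$

In the calibration mode it is $\sigma\int f\chi^2du+A\bar f(t)$, which is at most $A\lambda$ by (15). Every running plan thus collects at most $A\lambda$. The Cramér–Rao inequality gives (16).

**Sharpness of the limit.** For an ideal detector with no radiation and $\bar f=B=0$, the limit is attained for large samples. Choose $\lambda$ to give equality in (15). Spend the time

$$\tau(t)\,dt=\frac{p\,\sigma}{A}\,\frac{\chi}{1-\chi}\,dt$$

in the signal mode at setting $t$. Weight the Higgs events by $1-\chi(t)$ and the muon pairs by $\chi(u)$.

Both sums have the mean $I=p\sigma\int f\chi$. With the plan and the weights held fixed, the ratio of their means is proportional to $G$ and independent of the true spectrum. Their variances add up to

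$$p\sigma\int f\big[\chi(1-\chi)+\chi^2\big]=I,$$

so $\delta^2=1/I$. Now multiply the condition $p+\int\tau=1$ by $A\lambda$. Using $A\lambda=\sigma\int f\chi^2$, and $\lambda=f(1-\chi)^2$ wherever $\chi>0$, one finds $A\lambda=I$. This is equality in (16).

**The limit for the XCC.** Take $\lambda=39$ fb$^{-1}$/GeV $=0.13f_0$. Table 1 gives $\int(\sqrt Q-\sqrt{0.13})_+^2\,dn=0.103$, so the first term of (15) is $1.65\times10^5$. The beam spread can only lower it, because the integrand is convex in $f$. By (5), the second term is at most $0.47\times10^5$. The sum is below $A\lambda=2.30\times10^5$, and (16) gives

$$\Delta G/G\gtrsim0.21\% .$$

Without background, the error (14) is within 13% of this limit, although it includes radiation and a finite resolution.

**Conclusion.** Under assumptions 1–3, the product $\Gamma(\mathrm H\to\gamma\gamma)\times\mathrm{BR}(\mathrm H\to\mathrm b\bar{\mathrm b})$ can be measured with no knowledge of the luminosity spectrum or its polarisation. The forecast statistical error for ten years at the XCC is 0.24–0.38%, calibration time included. Scaled to 80 fb$^{-1}$ this is 0.6–0.95%, compared with the 1.8% of [1], where the luminosity was taken as exact.

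The gain in event statistics is due to [5, 6], and their counting error is not reduced here. The advance is that it becomes a measurement of $G$ itself at a few per mille, where the best normalised projections I know of are about 2%.

## Tables

**Table 1.** The benchmark spectrum (4) and the scan profile (13). At threshold, $Q(2)=0$.

| $n$ | $Q$ | $T$ | $n$ | $Q$ | $T$ |
|---|---|---|---|---|---|
| 4 | 0.0933 | 0.173 | 24 | 0.1640 | 0.827 |
| 6 | 0.1652 | 0.319 | 26 | 0.1583 | 0.681 |
| 8 | 0.1926 | 0.500 | 28 | 0.1529 | 0.500 |
| 10 | 0.2003 | 0.681 | 30 | 0.1478 | 0.319 |
| 12 | 0.1997 | 0.827 | 32 | 0.1430 | 0.173 |
| 14 | 0.1954 | 0.921 | 34 | 0.1386 | 0.079 |
| 16 | 0.1895 | 0.968 | 36 | 0.1344 | 0.030 |
| 18 | 0.1830 | 0.982 | 38 | 0.1304 | 0.009 |
| 20 | 0.1765 | 0.968 | 40 | 0.1267 | 0.002 |
| 22 | 0.1701 | 0.921 | | | |

**Table 2.** Statistical error on $G$ for the ten-year yields of [5].

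| Case | $B=0$ | Preselection only |
|---|---|---|
| Luminosity assumed exact | 0.17% | 0.29% |
| Matched scan, $\rho=0.87$ (benchmark) | 0.24% | 0.38% |
| Matched scan, $\rho=0.70$ | 0.27% | 0.46% |
| Matched scan, $\rho=0.50$ | 0.34% | 0.62% |
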